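\documentclass{amsart}
\usepackage[top=1in, bottom=1in, left=1.375in, right=1.375in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\vth}{\vartheta}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\td}{\tilde}
\newcommand{\lsym}{\lambda^{sym}}
\newcommand{\less}{\lambda^{ess}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}

\title[Instability of singular Euler solutions]{On the instability of all axisymmetric $C^{1,\alpha}$ singular solutions to the 3D Euler equations}
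\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Hou proved that two particular $C^{1,\al}$ blowup solutions of the axisymmetric Euler equations are linearly unstable in $L^p$ with a weight $r^{-\s}$. For Elgindi's solution their result requires $p>2$ and $\s<-1$. We prove that \emph{every} axisymmetric $C^{1,\al}$ blowup solution, with or without swirl, is unstable under axisymmetric perturbations for all $1\le p\le\infty$ and $-1<\s<2$. This includes the energy norm, and the instability survives the modulation of any finite number of parameters. For the two solutions studied by Chen and Hou we obtain all $p\in[1,\infty]$ and all $\s\in\R$. Without swirl, we prove a universal growth rate and compute the essential $L^2$ growth exactly: it is the Lipschitz constant of the inverse flow map. For general $C^1$ solutions this constant is a lower bound, which strengthens the inequality of Vasseur and Vishik. An explicit solution of infinite energy shows that the threshold $\s=-1$, and our exponents for $\s\le0$, are optimal among classical solutions.
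\end{abstract}

\maketitle

\section{Introduction}

The 3D incompressible Euler equations
\begin{equation}\label{eq:euler}
u_t+u\cdot\na u+\na P=0,\qquad \na\cdot u=0
\end{equation}
are now known to form singularities in many ways. Elgindi \cite{Elg} (see also \cite{EGM}) constructed an axisymmetric blowup without swirl from $C^{1,\al}$ velocity with small $\al$. Such singularities have since been found for all $\al<\frac13$ \cite{Shk,Chen,SWZZ,BC}. Chen and Hou proved blowup at the boundary of a cylinder, first from $C^{1,\al}$ data \cite{CH21} and then from smooth data \cite{CHs}. Recent constructions from smooth data include \cite{Zheng,ABC,Swirl,BCH}.

Vasseur and Vishik \cite{VV} showed that a blowup of class $H^s$, $s>\frac92$, is always unstable for the linearized equations
\begin{equation}\label{eq:lin}
v_t+u\cdot\na v+v\cdot\na u+\na q=0,\qquad \na\cdot v=0 .
\end{equation}
Lafleche, Vasseur and Vishik \cite{LVV} studied axisymmetric perturbations of axisymmetric $H^s$ solutions in weighted spaces. Neither work applies to $C^{1,\al}$ velocity. Chen and Hou \cite{CH22} treated the two solutions of \cite{CH21} and \cite{Elg,EGM}, by proving that they are $C^{50}$ in suitable interior regions and using specific features of each flow. In this paper we show that no information on the singular solution is needed.

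\subsection{Main results}

The domain $D$ is $\R^3$ or the cylinder $\{r<1,\ z\in\BT\}$, $\BT=\R/2\mathbb Z$, with the no-flow condition on the wall. A \emph{classical solution} is a solution $u\in C^1([0,T_*)\times\bar D)$ of \eqref{eq:euler} such that $\na u$ is bounded on $[0,T]\times\bar D$ for each $T<T_*$. It is a \emph{$C^{1,\al}$ solution}, $0<\al<1$, if moreover $u\in L^\infty([0,T];C^{1,\al}(\bar D))$ for each $T<T_*$ and its energy is finite and conserved. In view of the Beale--Kato--Majda criterion \cite{BKM,MB}, we call $u$ \emph{singular at} $T_*<\infty$ if $\om=\curl u$ satisfies
\begin{equation}\label{eq:BKM}
\int_0^{T_*}\|\om(t)\|_{L^\infty}\,dt=\infty .
\end{equation}
We denote the flow map of $u$ by $X_t$.

A vector field is axisymmetric if its components in the cylindrical frame $e_r,e_\vth,e_z$ do not depend on $\vth$. The poloidal vorticity is $\td\om=\om^re_r+\om^ze_z$. Many singular solutions also have the symmetry
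\begin{equation}\label{eq:sym}\tag{Sym}
u^r,\ u^\vth \text{ even in } z,\qquad u^z \text{ odd in } z .
\end{equation}
For axisymmetric $u$, let $\cD$ be the set of nonzero, smooth, divergence-free, axisymmetric fields with compact support in $D\cap\{r>0\}$, which satisfy \eqref{eq:sym} if $u$ does. Let $v$ solve \eqref{eq:lin} with data $v_0$. For $1\le p\le\infty$ and $\s\in\R$, set
\begin{equation}\label{eq:growth}
\lsym_{p,\s}(t)=\sup_{v_0\in\cD}\frac{\|r^{-\s}v(t)\|_{L^p}}{\|r^{-\s}v_0\|_{L^p}},\qquad
\less_{p,\s}(t)=\inf_{E}\sup_{v_0\in\cD}\inf_{g\in E}\frac{\|r^{-\s}(v(t)-g)\|_{L^p}}{\|r^{-\s}v_0\|_{L^p}},
\end{equation}
where $E$ ranges over the finite dimensional subspaces of $L^1_{loc}(D)$. The first quantity is the growth factor of \cite{CH22}, restricted to a smaller class of data. The second is the growth that remains after modulating finitely many parameters. Since $\less_{p,\s}\le\lsym_{p,\s}$, our lower bounds also hold for the growth factors of \cite{LVV,CH22}. Time integrals of growth factors are understood as lower integrals.

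Our first result applies to every axisymmetric singularity.

\begin{thm}\label{thm:axi}
Let $u$ be an axisymmetric $C^{1,\al}$ solution in $D$ that is singular at $T_*$, and let $1\le p\le\infty$.

(a) For every $\s\in(-1,2)$,
\begin{equation}\label{eq:main}
\int_0^{T_*}\less_{p,\s}(t)^{\kappa}\,dt=\infty,\qquad \kappa=\max\Big\{\frac2{1+\s},\frac4{2-\s}\Big\}.
\end{equation}
In particular, $\limsup_{t\to T_*}\less_{p,\s}(t)=\infty$, and $\int_0^{T_*}\less_{p,0}(t)^2dt=\infty$.

(b) For $\s\in(-1,\frac12)$ and $t<T_*$,
\[
\|\om(t)\|_{L^\infty}\le\less_{p,\s}(t)^k\,\|\om_0\|_{L^\infty},\qquad k=\max\Big\{\frac2{1+\s},\frac5{1-2\s}\Big\}.
\]

(c) Suppose that the support of $\om(t)$ stays in a fixed set $\{0<r_1\le r\le r_2\}$. Then for every $\s\in\R$, \eqref{eq:main} holds with $\kappa=2$, and
$\|\td\om(t)\|_{L^\infty}\le C\less_{p,\s}(t)^2\|\td\om_0\|_{L^\infty}$ with $C=(r_2/r_1)^{2|\s|}$.

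(d) Suppose that $r(X_t(y))\ge c\,r(y)$ for some $c>0$, all $t<T_*$, and all $y$ with $\td\om_0(y)\ne0$. Then \eqref{eq:main} holds with $\kappa=2$ for every $\s\le-1$.
\end{thm}

The condition $\s<2$ includes every $\s$ for which $r^{-\s}\in L^p_{loc}$. The proof of (c) does not use the axis, and applies equally in the annular cylinder of \cite{BCH}.

In the absence of swirl we obtain a true limit, a rate, and an exact formula.

\begin{thm}\label{thm:noswirl}
Let $u$ be an axisymmetric $C^{1,\al}$ solution in $\R^3$ with $u^\vth\equiv0$ that is singular at $T_*$, and let $1\le p\le\infty$.

(a) For every $\s<2$ there is $c>0$ such that, for all $t<T_*$,
\[
\less_{p,\s}(t)\ge\Big(\frac{\|\om(t)\|_{L^\infty}}{\|\om_0\|_{L^\infty}}\Big)^{2-\s},\qquad
\less_{p,\s}(t)\ge c\,(T_*-t)^{-\frac{2-\s}{\nu}} .
\]
Here $\nu=1-\al$. One can take $\nu=1-3\al$ if $\al<\frac13$ and $\om_0^\vth/r\in L^{\frac2{1-\al},\infty}(\R^3)$. The last condition holds when $\om_0$ has compact support.

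(b) For all $t<T_*$, we have $\less_{2,0}(t)=\|\na X_t^{-1}\|_{L^\infty}$.

(c) If $u$ satisfies \eqref{eq:sym} and $\int_0^t\pa_ru^r(s,0)\,ds\ne0$, then $\lsym_{p,\s}(t)=\infty$ for every $\s\ge2$.
\end{thm}

Theorems 1 and 2 of \cite{CH22} therefore extend to the whole range of parameters.

\begin{cor}\label{cor:all}
For the singular solution of \cite{CH21} in the cylinder, and for that of \cite{Elg,EGM} in $\R^3$,
\[
\lim_{t\to T_*}\lsym_{p,\s}(t)=\infty\qquad\text{for all } p\in[1,\infty],\ \s\in\R .
\]
\end{cor}

Finally, we drop all symmetry. Define $\gamma^{ess}_p(t)$ in the same way as $\less_{p,0}(t)$, with $\cD$ replaced by all nonzero divergence-free fields in $C_c^\infty(D)$.

\begin{thm}\label{thm:general}
Let $u$ be a classical solution with $\om_0\not\equiv0$ in $\R^3$, $\BT^3$, the cylinder, or a smooth bounded domain. For $1\le p\le\infty$ and $t<T_*$,
\[
\gamma^{ess}_p(t)\ \ge\ \|\na X_t^{-1}\|_{L^\infty}\ \ge\ \Big(\frac{\|\om(t)\|_{L^\infty}}{\|\om_0\|_{L^\infty}}\Big)^{1/2}.
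\]
\end{thm}

\subsection{Comparison with earlier stability and instability results}

Vasseur and Vishik \cite{VV} bounded the unmodulated growth factor from below by the last quantity in Theorem \ref{thm:general}, for $H^s$ solutions and $1<p<\infty$. The middle quantity can be much larger. Without swirl, our proof shows that it is at least the \emph{square} of $\|\om(t)\|_{L^\infty}/\|\om_0\|_{L^\infty}$. Theorem \ref{thm:noswirl}(b) is an analogue of the relation between essential spectrum and Lyapunov exponents for steady 2D flows \cite{SL}.

For Elgindi's solution, \cite{CH22} covers $p\in(2,\infty)$ and $\s\in(-2/p',-1)$, where $p'=p/(p-1)$. This excludes all unweighted norms. Theorem \ref{thm:noswirl} covers them, and it also applies to the later finite energy singularities without swirl. The exponent $1/(1-3\al)$ behind part (a) is the one at which the radial stretching at the origin blows up in Shkoller's solutions \cite{Shk}.

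Chen and Hou point out that a change of the blowup time or of the scaling parameters is a natural source of linear instability. They also note that Vasseur's proposal to subtract a compact operator may fail to remove this effect, since the blowup time depends nonlinearly on the data \cite[Section 2.4]{CH22}. In \eqref{eq:growth}, the space $E$ may contain $\pa_tu$, $u$, $x\cdot\na u$ and any other finite set of modes, and $g$ may depend on $v_0$ in an arbitrary way. So the instability found here is not caused by these parameters. It does not conflict with the nonlinear stability results of \cite{EGM,CH21}, which use norms that control derivatives of the perturbation.

Two questions remain open. First, in the presence of swirl, \eqref{eq:main} gives only a $\limsup$. By (b) it is a limit when $\s<\frac12$ and $\|\om(t)\|_{L^\infty}\to\infty$. Second, we do not settle $\s\le-1$ for finite energy solutions that violate the hypothesis of (d). The range $-2/p'<\s\le-1$ is included in the statement of \cite[Theorem 1]{LVV} for $H^s$ solutions. However, the weighted inequality used there \cite[Proposition 2]{LVV} is derived along single trajectories, and for $\s<0$ it fails for the flow in Section \ref{sec:example}. We do not use it. That flow shows that a proof for $\s<-1$ has to use the behavior of $u$ at infinity or at the boundary.

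\subsection{Main ideas in the instability analysis}

As in \cite{VV,LVV,CH22}, we use short wave perturbations, a method that goes back to \cite{FV,LH,Vis}. We work with the Lagrangian form of \eqref{eq:lin} and of the amplitude ODE, both taken from Preston \cite{Pre}. The axisymmetric form of the data and the reflection in $z$ are taken from \cite{CH22}.

\vspace{0.05in}
\noindent{\bf Removing the regularity assumption.}
In Lagrangian variables the phase is independent of time, and the coefficients need only be continuous. We prove that the WKB error tends to zero in $L^2$, without a rate. A duality argument then gives every $p$ and $\s$, with no weighted estimate for the pressure.

\vspace{0.05in}
\noindent{\bf Control of the full deformation.}
The amplitude ODE is a planar Hamiltonian system whose coupling constant is $\om_0\cdot\xi$, where $\xi$ is the initial wave vector. We rewrite it so that its coefficient is the squared amplitude itself. As a result, axisymmetric waves control all of $\na X_t$, including the toroidal vorticity, and no special blowup criterion is needed.

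\vspace{0.05in}
\noindent{\bf A maximum principle near the axis.}
For $\s>0$ the weight hides particles that move away from the axis. We look at a point where the radial stretching is maximal. There the $z$ direction is strongly contracted. This contraction is detected by the wave with $\xi=e_r$, whose coupling constant $\om_0^r$ is small near the axis.

\vspace{0.05in}
Section \ref{sec:example} discusses the explicit example. Theorems \ref{thm:axi}--\ref{thm:general} are proved in Section \ref{sec:main}. Two properties of solutions without swirl, used for Theorem \ref{thm:noswirl}, are established in Section \ref{sec:noswirl}.

\section{Stability and instability of an explicit singular solution}\label{sec:example}

For $\Omega>0$, consider the linear velocity field
\begin{equation}\label{eq:example}
u=\frac1{1-t}\Big(-\frac r2\,e_r+\Omega r\,e_\vth+z\,e_z\Big),\qquad \om=\frac{2\Omega}{1-t}\,e_z,\qquad x\in\R^3 .
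\end{equation}
It is divergence-free and satisfies $\om_t=\om\cdot\na u$. Hence it is a classical solution of infinite energy, which satisfies \eqref{eq:sym} and is singular at $T_*=1$.

\begin{thm}\label{thm:example}
For the solution \eqref{eq:example}, we have
\[
\gamma^{ess}_2(t)=\less_{2,0}(t)=\|\na X_t^{-1}\|_{L^\infty}=(1-t)^{-1/2}.
\]
For $1<p<\infty$ and $-2/p'<\s<2/p$, there is $C=C(p,\s)$ such that
\[
(1-t)^{-\frac{1+\s}2}\le\less_{p,\s}(t)\le\lsym_{p,\s}(t)\le C(1-t)^{-\frac{1+\s}2-C\Omega}.
\]
\end{thm}

Thus both inequalities in Theorem \ref{thm:general} are equalities for $p=2$. The proof of Theorem \ref{thm:axi}(a) for $\s\le0$ is valid for all axisymmetric classical solutions. Taking $\Omega$ small, we see that in this class the exponent $\kappa=2/(1+\s)$ cannot be lowered, and that no finite exponent works at $\s=-1$. For $-2/p'<\s<-1$, the growth factor even tends to zero while the vorticity blows up.

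\begin{proof}
The map $X_t$ multiplies $r$ by $(1-t)^{1/2}$, multiplies $z$ by $(1-t)^{-1}$, and rotates about the axis. The lower bounds follow from Proposition \ref{prop:WKB} and the first inequality in \eqref{eq:axi2} below. The upper bound in $L^2$ follows from
\[
\frac{d}{dt}\|v\|_{L^2}^2=-2\int v\cdot(\na u)v\le\frac1{1-t}\|v\|_{L^2}^2 .
\]

Let $u_1$ be the field \eqref{eq:example} with $\Omega=0$. For axisymmetric $v$ we have $(e_z\times x)\cdot\na v=e_z\times v$, so \eqref{eq:lin} becomes
\[
v_t+u_1\cdot\na v+v\cdot\na u_1+\na q=-\frac{2\Omega}{1-t}\,e_z\times v .
\]
Since $u_1$ is irrotational, the propagator of the left side from time $s$ to time $t$ is
\[
g\mapsto\BP\big[L^{-1}g(L^{-1}\cdot)\big],\qquad L=\diag(\mu,\mu,\mu^{-2}),\qquad \mu=\Big(\frac{1-t}{1-s}\Big)^{1/2}\le1,
\]
where $\BP$ is the Leray projection. In the stated range $r^{-\s p}$ is an $A_p$ weight, so $\BP$ is bounded in the norm $\|r^{-\s}\cdot\|_{L^p}$ \cite{CF}. The propagator therefore has norm at most $C\mu^{-1-\s}$. The Picard iterates of Duhamel's formula converge both in this norm and in $L^2$. Hence $N(t)=(1-t)^{\frac{1+\s}2}\|r^{-\s}v(t)\|_{L^p}$ is locally bounded, and
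\[
N(t)\le CN(0)+\int_0^t\frac{2C\Omega}{1-s}N(s)\,ds .
\]
Gronwall's inequality completes the proof.
\end{proof}

\section{Proof of main theorems}\label{sec:main}

\noindent{\bf Notations.}
We write $y$ for the Lagrangian label and $|\cdot|$ for the operator norm of a matrix. The flow map $X_t$ of a classical solution is a volume preserving $C^1$ diffeomorphism of $\bar D$. Set
\[
F(t,y)=\na X_t(y),\qquad G=F^TF,\qquad A(t,y)=(\na u)(t,X_t(y)),
\]
where $(\na u)_{ij}=\pa_ju_i$. These matrices are continuous, and they are bounded on $[0,T]\times\bar D$ together with $F^{-1}$. We have
\begin{equation}\label{eq:cauchy}
\pa_tF=AF,\qquad \det F=1,\qquad |F|\le|F^{-1}|^2,\qquad \om(t,X_t(y))=F\om_0(y).
\end{equation}
The last identity is the Cauchy formula. At $C^1$ regularity it follows by taking the distributional curl of Weber's formula $F^T(u\circ X_t)=u_0+\na\phi$.

\subsection{The Lagrangian form of the linearized equations}

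Let $H$ be the closure in $L^2(D)$ of the divergence-free fields in $C_c^\infty(D)$, and let $\BP$ be the orthogonal projection onto $H$. Then $H^\perp$ consists of the gradients in $L^2$. By a solution of \eqref{eq:lin} we mean a distributional solution with $v\in C([0,T_*);H)$ and $\na q\in L^1_{loc}([0,T_*);L^2)$. Write
\[
v(t,X_t(y))=F(t,y)\,a(t,y).
\]
Since $F^T(\na\phi)\circ X_t=\na(\phi\circ X_t)$, we have $v(t)\in H$ if and only if $a(t)\in H$. Along the flow, \eqref{eq:lin} reads $\pa_t(Fa)+AFa=-(\na q)\circ X_t$. We multiply by $F^T$ and use
\[
F^T(A-A^T)Fa=F^T(F\om_0\times Fa)=\om_0\times a .
\]
This gives $\pa_t(Ga)+\om_0\times a=-\na(q\circ X_t)$. So \eqref{eq:lin} is equivalent to
\begin{equation}\label{eq:lag}
\cL[a](t):=\BP(Ga)(t)+\int_0^t\BP(\om_0\times a)\,ds=v_0,\qquad a(t)\in H ,
\end{equation}
as in \cite{Pre}. On $[0,T]$, the operator $\BP G(t)$ is uniformly coercive on $H$ and Lipschitz in $t$. Thus \eqref{eq:lag} is a linear ODE for $\BP(Ga)$ in $H$. It has a unique solution, which is locally Lipschitz in time, depends boundedly on $v_0$, and inherits the symmetries shared by $u$ and $v_0$.

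\subsection{The amplitude ODE}

Fix a label $y$ and a unit vector $\xi$. For $h(0)\perp\xi$, consider
\begin{equation}\label{eq:ODE}
\pa_t(Gh)+\om_0\times h=\mu\,\xi,\qquad h\cdot\xi=0,
\end{equation}
where the scalar $\mu(t)$ enforces the constraint. The physical amplitude is $b=Fh$, and we define
\[
\cB(t,y,\xi)=\max\{|b(t)|:\ |h(0)|=1,\ h(0)\perp\xi\}.
\]
Let $G_\xi$ be the compression of $G$ to the plane $\xi^\perp$, and let $J=\xi\times\cdot$ on this plane. Projecting \eqref{eq:ODE} onto $\xi^\perp$ gives $G_\xi h=M(t)h(0)$, where
\begin{equation}\label{eq:M}
\pa_tM=-(\om_0\cdot\xi)\,JG_\xi^{-1}M,\qquad M(0)=I .
\end{equation}
In particular \eqref{eq:ODE} is uniquely solvable, and $\cB$ is continuous and bounded on compact time intervals. The next lemma is the key estimate.

\begin{lem}\label{lem:ODE}
For every $e\perp\xi$,
\begin{equation}\label{eq:key}
|e|\le\cB(t,y,\xi)\exp\Big(|\om_0(y)\cdot\xi|\int_0^t\cB(s,y,\xi)^2\,ds\Big)\,|F(t,y)e| .
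\end{equation}
Moreover, $\cB(t,y,\xi)^2\,(\det G_\xi)^{1/2}\ge1$.
\end{lem}

\begin{proof}
We have $|b|^2=h\cdot G_\xi h=h(0)\cdot Qh(0)$ with $Q=M^TG_\xi^{-1}M$, so $|Q|=\cB^2$. Since $JG_\xi^{-1}$ is traceless, $\det M=1$. Hence $\cB^4\ge\det Q=1/\det G_\xi$, which is the second claim.

A $2\times2$ matrix of determinant one satisfies $MJM^T=J$ and $|M^{-1}|=|M|$. Thus \eqref{eq:M} can be rewritten as
\[
\pa_tM=-(\om_0\cdot\xi)\,MJQ ,
\]
and Gronwall's inequality gives $|M^{-1}|=|M|\le\exp(|\om_0\cdot\xi|\int_0^t\cB^2)$. Finally, $G_\xi^{-1}=M^{-T}QM^{-1}$, so
\[
|e|^2\le|G_\xi^{-1}|\;e\cdot G_\xi e\le\cB^2|M^{-1}|^2|Fe|^2 .\qedhere
\]
\end{proof}

The determinant bound is the conservation law used in \cite{VV}. The simplification of the ODE when $\om_0\cdot\xi=0$ is also used, for particular amplitudes, in \cite{VV,LVV}.

If $u$ is axisymmetric, we write $r=r(y)$, and $(r_t,z_t)$ for the poloidal coordinates of $X_t(y)$. For $r>0$, set
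\begin{equation}\label{eq:beta}
\rho=\frac{r_t}{r},\qquad \cB(t,y)=\max_{|\xi|=1,\ \xi\perp e_\vth}\cB(t,y,\xi),\qquad
\beta_\s(t)=\sup_{y\in D,\ r>0}\rho^{-\s}\cB(t,y).
\end{equation}
The function $\beta_\s$ is locally bounded and lower semicontinuous on $[0,T_*)$.

\subsection{The WKB construction for classical solutions}

\begin{prop}\label{prop:WKB}
Let $u$ be a classical solution and $1\le p\le\infty$.

(i) We have $\gamma^{ess}_p(t)\ge\cB(t,y,\xi)$ for all $y\in D$ and $|\xi|=1$.

(ii) If $u$ is axisymmetric, then $\less_{p,\s}(t)\ge\beta_\s(t)$ for all $\s\in\R$.
\end{prop}

\begin{proof}
\emph{Step 1: the initial data.} Fix $t$, a point $y_*$, a unit vector $\xi_*$, and a unit vector $b_*\perp\xi_*$ that attains $\cB(t,y_*,\xi_*)$. We choose an open set $U\Subset D$, a phase $S$, a unit field $\hat b$, and a weight $w$.

In case (i), $U$ is a small ball around $y_*$, $S=\xi_*\cdot y$, $\hat b=b_*$, and $w=1$.

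In case (ii), we have $r(y_*)>0$ and $\xi_*\perp e_\vth$. By continuity we may assume that $y_*$ is not fixed by the reflection $z\mapsto-z$. Let $U$ be a thin solid torus around the circle through $y_*$, with closure in $\{r>0\}$. Let $S=\xi_*^rr+\xi_*^zz$ and $w=r^{-\s}$, and let $\hat b$ have the same cylindrical components as $b_*$. If $u$ satisfies \eqref{eq:sym}, we add to $U$ its mirror image, and extend $S$ evenly and $\hat b$ according to \eqref{eq:sym}.

In both cases $\xi=\na S$ is a unit field orthogonal to $\hat b$. Let $b_0=\chi\hat b$, where $0\not\equiv\chi\in C_c^\infty(U)$ is invariant under the symmetries imposed. Solve \eqref{eq:ODE} at each $y\in U$ with $h(0)=b_0$. Then $h$, $\mu$ and $b=Fh$ are continuous and compactly supported in $U$. Fix a small $\eta>0$. The ODE is equivariant under the symmetries of $u$. So if $U$ is small enough,
\begin{equation}\label{eq:amp}
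(w\circ X_t)\,|b(t)|\ge(\Theta-\eta)\,w\,|b_0|\quad\text{on }U,\qquad
\Theta=\frac{w(X_t(y_*))}{w(y_*)}\,\cB(t,y_*,\xi_*).
\end{equation}

Choose a smooth periodic function $\Phi$ such that $f=\Phi'$ satisfies $|f|\le1$ and has mean square $\langle f^2\rangle\ge1-\eta$. Put $f_\e=f(S/\e)$ and $\Phi_\e=\Phi(S/\e)$. Since $\na S\neq0$, we have $f_\e\rightharpoonup0$ and $f_\e^2\rightharpoonup\langle f^2\rangle$ weakly-$*$ in $L^\infty(U)$ as $\e\to0$. Define
\[
v_0^\e=\curl(\e\Phi_\e\,b_0\times\xi)=f_\e b_0+O(\e)\quad\text{in }L^\infty .
\]
For small $\e$ this is an admissible initial datum. Let $v^\e$ be the corresponding solution, and $a^\e$ its Lagrangian form.

\emph{Step 2: convergence in $L^2$.} If $m\in C_c(U)$, and $k\in C_c(U;\R^3)$ is orthogonal to $\xi$, then
\begin{equation}\label{eq:osc}
\|\BP(f_\e m\xi)\|_{L^2}\to0,\qquad \|(I-\BP)(f_\e k)\|_{L^2}\to0 .
\end{equation}
Indeed, for smooth $m$ and $k$ we have $f_\e m\xi=\na(\e\Phi_\e m)+O(\e)$ and $f_\e k=\curl(\e\Phi_\e\,k\times\xi)+O(\e)$. The general case follows by uniform approximation.

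Set $n^\e=(I-\BP)(f_\e h)$ and $d^\e=a^\e-\BP(f_\e h)\in H$. By \eqref{eq:lag} and \eqref{eq:ODE},
\[
\cL[d^\e](s)=\BP(v_0^\e-f_\e b_0)-\int_0^s\BP(f_\e\mu\xi)\,ds'+\cL[n^\e](s),\qquad 0\le s\le t .
\]
The right side is uniformly bounded in $L^2$. It tends to zero for each $s$, by \eqref{eq:osc} and dominated convergence. The coercivity of $\BP G$ and Gronwall's inequality give $d^\e(t)\to0$ in $L^2$. Therefore
\begin{equation}\label{eq:conv}
\|v^\e(t)\circ X_t-f_\e\,b(t)\|_{L^2}\to0 .
\end{equation}

\emph{Step 3: duality.} Let $\Lambda$ be any number larger than the growth factor that we wish to bound. There are a finite dimensional space $E$ and elements $g^\e\in E$ such that
\begin{equation}\label{eq:Lambda}
\|w\,(v^\e(t)-g^\e)\|_{L^p}\le\Lambda\|wv_0^\e\|_{L^p}\le\Lambda\|wb_0\|_{L^p}+O(\e).
\end{equation}
By \eqref{eq:conv} and \eqref{eq:Lambda}, the functions $g^\e\circ X_t$ are bounded in $L^1(U)$. They lie in a finite dimensional space, so they form a precompact subset of $L^1(U)$. Hence, for $\psi\in C_c(U;\R^3)$,
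\[
\int_U\big((v^\e(t)-g^\e)\circ X_t\big)\cdot\psi f_\e\,dy\ \longrightarrow\ \langle f^2\rangle\int_Ub(t)\cdot\psi\,dy .
\]
By H\"older's inequality and \eqref{eq:Lambda}, the limit is at most $\Lambda\|wb_0\|_{L^p}\|\psi/(w\circ X_t)\|_{L^{p'}}$. Taking the supremum over $\psi$ and using \eqref{eq:amp}, we obtain
\[
\Lambda\|wb_0\|_{L^p}\ge(1-\eta)\|(w\circ X_t)b(t)\|_{L^p}\ge(1-\eta)(\Theta-\eta)\|wb_0\|_{L^p}.
\]
Letting $\eta\to0$ gives $\Lambda\ge\Theta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

Given $y$ and any vector $e$, choose a unit vector $\xi$ orthogonal to both $e$ and $\om_0(y)$. Then \eqref{eq:key} and Proposition \ref{prop:WKB}(i), whose proof does not depend on the domain, give $|e|\le\gamma^{ess}_p(t)|Fe|$. This is the first inequality. The second follows from \eqref{eq:cauchy}. \qed

\subsection{Estimates for axisymmetric flows}

Let $\td F=\pa(r_t,z_t)/\pa(r,z)$. In the cylindrical frames at $y$ and $X_t(y)$, we have $Fe_\vth=\rho e_\vth$. For a poloidal vector $\tau$, the poloidal part of $F\tau$ is $\td F\tau$. Hence
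\begin{equation}\label{eq:Ftilde}
\det\td F=\rho^{-1},\qquad \rho|\td F|=|\td F^{-1}|\le|F^{-1}|,\qquad \td\om(t,X_t)=\td F\td\om_0 .
\end{equation}
At a point of the axis, $F$ commutes with the rotations about $e_z$. So $\rho$ and $|\td Fe_z|$ extend continuously to the axis, and $|\td Fe_z|=\rho^{-2}$ there.

\begin{lem}\label{lem:axi}
Let $u$ be an axisymmetric classical solution and $r(y)>0$. Write $\cB=\cB(t,y)$ and $I=I(t,y)=\int_0^t\cB(s,y)^2ds$. Then
\begin{gather}
|F^{-1}|\le\cB\,e^{|\td\om_0|I},\qquad |\om(t,X_t)|\le\cB^2e^{2|\td\om_0|I}|\om_0|,\qquad |\td Fe_z|^{-1}\le\cB\,e^{|\om^r_0|I},\label{eq:axi1}\\
\rho^{-1}\le\cB,\qquad |\td F|\le\cB^2,\qquad |\om(t,X_t)|\le\rho\,\cB^3|\om_0| .\label{eq:axi2}
\end{gather}
\end{lem}

\begin{proof}
Every vector $e$ is orthogonal to some poloidal unit vector $\xi$, and $|\om_0\cdot\xi|\le|\td\om_0|$. So \eqref{eq:key} gives the first bound in \eqref{eq:axi1}, and \eqref{eq:cauchy} gives the second. For the third, take $\xi=e_r$ and $e=e_z-ce_\vth$, with $c$ chosen so that $Fe$ is poloidal. Then $|e|\ge1$ and $|Fe|=|\td Fe_z|$.

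Next, let $\xi,\tau$ be an orthonormal poloidal pair. The plane $\xi^\perp$ is spanned by $e_\vth$ and $\tau$. So the product of the two singular values of $F|_{\xi^\perp}$ is $(\det G_\xi)^{1/2}=\rho|\td F\tau|$. The minimum of this quantity over $\tau$ is $1/|\td F|$, and Lemma \ref{lem:ODE} gives $|\td F|\le\cB^2$.

Finally, choose a poloidal $\xi$ orthogonal to $\om_0$. By \eqref{eq:key}, the smaller singular value of $F|_{\xi^\perp}$ is at least $1/\cB$. Hence the larger one is at most $\cB\rho|\td F|\le\rho\cB^3$. Since $e_\vth$ and $\om_0$ lie in $\xi^\perp$, the two remaining bounds follow.
\end{proof}

Since $\cB\le\beta_\s\rho^\s$, the first bound in \eqref{eq:axi2} gives
\begin{equation}\label{eq:rholow}
\rho^{-1-\s}\le\beta_\s(t).
\end{equation}
The second gives $\pa_rr_t\le\beta_\s^2(r_t/r)^{2\s}$. For $\s<\frac12$ this means $\pa_r(r_t^{1-2\s})\le\beta_\s^2\,\pa_r(r^{1-2\s})$. Integrating from the axis, where $r_t=0$, we get
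\begin{equation}\label{eq:rhoup}
\rho^{1-2\s}\le\beta_\s(t)^2,\qquad \s<\tfrac12 .
\end{equation}

Now let $u$ be a $C^{1,\al}$ solution. In $\R^3$, $\na u(s,x)\to0$ as $|x|\to\infty$ for each $s$, because $u(s)\in L^2\cap C^{1,\al}$. Since $u$ is bounded on $[0,t]$, dominated convergence shows that $F$ tends to the identity and $\rho\to1$ as $|y|\to\infty$. In the cylinder, $\rho=1$ on the wall. In both cases \eqref{eq:rholow} implies $\beta_\s\ge1$.

For $\s\ge\frac12$, the following maximum principle replaces \eqref{eq:rhoup}.

\begin{lem}\label{lem:max}
Let $u$ be an axisymmetric $C^{1,\al}$ solution, and let $\s<2$ and $K\ge1$. Let $Z=\{r\le\delta\}$ with $0<\delta<1$, or $Z=D=\R^3$. If $|\td Fe_z|^{-1}\le K\rho^\s$ on $Z\cap\{r>0\}$ at time $t$, then $\rho^{2-\s}\le K$ on $Z$ at time $t$.
\end{lem}

\begin{proof}
We may assume that $\sup_Z\rho>1$, so that the supremum is attained. It suffices to show that $|\td Fe_z|\le\rho^{-2}$ at a maximum point. On the axis this is an equality, and the hypothesis holds there by continuity. At a maximum point with $r>0$, including the case $r=\delta$, we have $\pa_z\rho=0$ and $\pa_r\rho\ge0$. That is, $\pa_zr_t=0$ and $\pa_rr_t\ge\rho$. Then \eqref{eq:Ftilde} gives
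\[
|\td Fe_z|=\pa_zz_t=(\rho\,\pa_rr_t)^{-1}\le\rho^{-2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:axi}}

By Proposition \ref{prop:WKB}, it suffices to prove each statement with $\beta_\s$ in place of $\less_{p,\s}$.

\subsubsection*{Part (a) for $-1<\s\le0$}
Suppose that $\int_0^{T_*}\beta_0^2\,dt<\infty$. Then $I(t,y)$ is uniformly bounded, and \eqref{eq:axi1} gives $\|\om(t)\|_{L^\infty}\le C\beta_0(t)^2$. This contradicts \eqref{eq:BKM}. Therefore
\begin{equation}\label{eq:beta0}
\int_0^{T_*}\beta_0(t)^2\,dt=\infty .
\end{equation}
For $-1<\s\le0$, \eqref{eq:rholow} gives $\cB\le\beta_\s\rho^\s\le\beta_\s^{1/(1+\s)}$. Hence $\beta_0^2\le\beta_\s^{2/(1+\s)}$, and \eqref{eq:main} follows. Here we used only that $u$ is a classical solution.

\subsubsection*{Part (a) for $0<\s<2$}
Suppose that $N=\int_0^{T_*}\beta_\s^{4/(2-\s)}dt$ is finite. We will show that
\begin{equation}\label{eq:goal}
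\rho(t,y)\le C\beta_\s(t)^{1/(2-\s)}\qquad\text{for all } y \text{ and all } t<T_* .
\end{equation}
Then $\beta_0\le C\beta_\s^{2/(2-\s)}$, which contradicts \eqref{eq:beta0}.

Let $\eta>0$, to be fixed below. The vorticity $\om_0$ is uniformly continuous and is parallel to $e_z$ on the axis. So there is $\delta\in(0,1)$ such that $|\om_0^r|\le\eta$ for $r\le\delta$. In $\R^3$ there is also $L>1$ such that $|\om_0|\le\eta$ for $|y|\ge L$. Let $Z=\{r\le\delta\}$ in the cylinder, and $Z=\{r\le\delta\}\cup\{|y|\ge L\}$ in $\R^3$. The function
\[
Y(t)=\sup_{y\in Z,\ r>0}I(t,y)
\]
is continuous and nondecreasing, with $Y(0)=0$. We claim that there is a constant $C_\s$, depending only on $\s$, such that
\begin{equation}\label{eq:boot}
\eta Y(t)\le\log2\quad\Longrightarrow\quad\rho(t,\cdot)^{2-\s}\le C_\s\beta_\s(t)\ \text{ on }Z .
\end{equation}

On $\{r\le\delta\}$, the last bound in \eqref{eq:axi1} gives $|\td Fe_z|^{-1}\le2\beta_\s\rho^\s$, and Lemma \ref{lem:max} applies. On $\{|y|\ge L\}$, \eqref{eq:Ftilde} and \eqref{eq:axi1} give $|\na r_t|\le|\td F|\le2\beta_\s\rho^{\s-1}$. Equivalently,
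\[
|\na(r_t^{2-\s})|\le2(2-\s)\beta_\s\,r^{1-\s}.
\]
We integrate this along a meridian of the sphere through $y$ centered at the origin, starting from the nearer pole. On this arc, $r$ is comparable to the arc length from the pole, with absolute constants. Since $1-\s>-1$, we obtain $r_t^{2-\s}\le C_\s\beta_\s r^{2-\s}$. This proves \eqref{eq:boot}.

As long as $\eta Y(t)\le\log2$, we deduce from \eqref{eq:boot} and $\cB\le\beta_\s\rho^\s$ that $Y(t)\le C_\s^{2\s/(2-\s)}N$. Now fix $\eta$ so that $\eta\,C_\s^{2\s/(2-\s)}N<\log2$. By continuity, $\eta Y(t)<\log2$ for all $t<T_*$. So \eqref{eq:goal} holds on $Z$.

It remains to consider labels outside $Z$, where $r>\delta$. In the cylinder, $\rho\le1/\delta$ there, and we recall that $\beta_\s\ge1$. In $\R^3$, the map $X_t$ is open, so the maximum of $r_t$ over the ball $\{|y|\le L\}$ is attained on its boundary. Hence $\rho\le(C_\s\beta_\s)^{1/(2-\s)}L/\delta$ outside $Z$. This proves \eqref{eq:goal}.

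\subsubsection*{Part (b)}
By \eqref{eq:axi2}, we have $|\om(t,X_t)|\le\beta_\s^3\rho^{1+3\s}|\om_0|$. For $-\frac13\le\s<\frac12$, \eqref{eq:rhoup} bounds $\beta_\s^3\rho^{1+3\s}$ by $\beta_\s^{5/(1-2\s)}$. For $-1<\s\le-\frac13$, \eqref{eq:rholow} bounds it by $\beta_\s^{2/(1+\s)}$.

\subsubsection*{Part (c)}
If $\om_0(y)\ne0$, then $\om(t,X_t(y))\ne0$, so both $r$ and $r_t$ lie in $[r_1,r_2]$. Hence $\cB(t,y)\le(r_2/r_1)^{|\s|}\beta_\s(t)$ for such $y$. If $\int_0^{T_*}\beta_\s^2\,dt$ were finite, \eqref{eq:axi1} would give $\|\om(t)\|_{L^\infty}\le C\beta_\s(t)^2$, contradicting \eqref{eq:BKM}. The bound on $\td\om$ follows from \eqref{eq:Ftilde} and $|\td F|\le\cB^2$.

\subsubsection*{Part (d)}
Suppose that $\int_0^{T_*}\beta_\s^2\,dt<\infty$. If $\td\om_0(y)\ne0$, then $\cB(t,y)\le c^\s\beta_\s(t)$, and \eqref{eq:axi1} gives $|\om(t,X_t)|\le C\beta_\s^2$. If $\td\om_0(y)=0$, then $|\om(t,X_t)|=\rho|\om_0|\le\beta_\s^2|\om_0|$, by \eqref{eq:rhoup} and $\beta_\s\ge1$. Again this contradicts \eqref{eq:BKM}. \qed

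\subsection{Proof of Theorem \ref{thm:noswirl}}

Let $R(t)=\sup_y\rho(t,y)\ge1$. Without swirl we have $\td\om_0=0$ and $\om^\vth(t,X_t)=\rho\,\om_0^\vth$. In particular
\begin{equation}\label{eq:omR}
\|\om(t)\|_{L^\infty}\le R(t)\|\om_0\|_{L^\infty}.
\end{equation}
We use two further properties, which are proved in Section \ref{sec:noswirl}.

\begin{prop}\label{prop:noswirl}
Let $u$ and $\nu$ be as in Theorem \ref{thm:noswirl}.

(i) There is $c>0$ such that $R(t)\ge c\,(T_*-t)^{-1/\nu}$ for all $t<T_*$.

(ii) For each $t<T_*$ there is a compact operator $K_t$, on the space of axisymmetric fields in $H$, such that
\begin{equation}\label{eq:split}
v(t)=\BP\big[(F^{-T}v_0)\circ X_t^{-1}\big]+K_tv_0 .
\end{equation}
\end{prop}

\subsubsection*{Part (a)}
By \eqref{eq:axi1}, we have $|\td Fe_z|^{-1}\le\beta_\s\rho^\s$ everywhere off the axis. Lemma \ref{lem:max} gives $\less_{p,\s}(t)\ge\beta_\s(t)\ge R(t)^{2-\s}$. We conclude by \eqref{eq:omR} and Proposition \ref{prop:noswirl}(i). If $\om_0$ has compact support, then $|\om_0^\vth/r|\le Cr^{\al-1}\mathbf 1_{|z|\le C}$, and this function belongs to $L^{\frac2{1-\al},\infty}$.

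\subsubsection*{Part (b)}
By \eqref{eq:axi1}, we have $\less_{2,0}(t)\ge\beta_0(t)\ge\|F^{-1}\|_{L^\infty}=\|\na X_t^{-1}\|_{L^\infty}$. Conversely, the first term in \eqref{eq:split} has $L^2$ norm at most $\|F^{-1}\|_{L^\infty}\|v_0\|_{L^2}$. For every $\eta>0$, the image of the unit ball under $K_t$ lies within distance $\eta$ of a finite dimensional space. This gives the upper bound.

\subsubsection*{Part (c)}
By \eqref{eq:sym} the origin is fixed by the flow, and
\[
F_0:=F(t,0)=\diag(\mu,\mu,\mu^{-2}),\qquad \mu=\exp\int_0^t\pa_ru^r(s,0)\,ds\ne1 .
\]
Take $0\not\equiv\psi_0\in C_c^\infty(\{r>0\})$, independent of $\vth$ and odd in $z$. Set
\[
V_0=r^{-1}(-\pa_z\psi_0\,e_r+\pa_r\psi_0\,e_z)\in\cD,\qquad v_0^\e=\e^{-3/2}V_0(\cdot/\e).
\]
Then $v_0^\e\rightharpoonup0$ in $L^2$, so $K_tv_0^\e\to0$. Since $X_t$ is $C^1$ and $\BP$ commutes with dilations, \eqref{eq:split} gives
\[
\e^{3/2}v^\e(t,\e\,\cdot)\to V:=\BP W\quad\text{in }L^2,\qquad W=F_0^{-1}V_0(F_0^{-1}\cdot).
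\]
The quotient defining $\lsym_{p,\s}$ is invariant under dilations. Passing to a subsequence that converges almost everywhere, we get
\[
\|r^{-\s}V\|_{L^p}\le\lsym_{p,\s}(t)\,\|r^{-\s}V_0\|_{L^p}.
\]
The field $V$ is smooth and $\s\ge2$. So the left side is infinite as soon as $V$ is nonzero at one point of the axis.

A direct computation gives $\na\cdot W=(1-\mu^{-6})\pa_zW^z$ and $W^z=r^{-1}\pa_r\psi$, where $\psi(r,z)=\mu^4\psi_0(r/\mu,\mu^2z)$. With $d=(r^2+(z-1)^2)^{1/2}$, the value of $V^z$ at the point $(0,0,1)$ is therefore
\[
-(1-\mu^{-6})\,\pa_z^2\Delta^{-1}W^z(0,0,1)=-\frac{1-\mu^{-6}}2\iint\psi\;\pa_r\pa_z^2(d^{-1})\,dr\,dz .
\]
The kernel equals $3r^{-4}$ on $z=1$ and is bounded on $z=-1$, so it is not even in $z$. Hence the integral is nonzero for some odd $\psi$. \qed

\begin{proof}[Proof of Corollary \ref{cor:all}]
We use the following facts from \cite[Theorems 8 and 9]{CH22}. For the solution of \cite{CH21}, the vorticity stays supported in $\{\frac34\le r\le1\}$, and $\|\td\om(t)\|_{L^\infty}\to\infty$ as $t\to T_*$. So Theorem \ref{thm:axi}(c) applies. The solution of \cite{Elg,EGM} has finite energy and no swirl, satisfies \eqref{eq:sym}, and has $\pa_ru^r(t,0)>0$. So Theorem \ref{thm:noswirl}(a) applies for $\s<2$, and Theorem \ref{thm:noswirl}(c) for $\s\ge2$.
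\end{proof}

\section{Properties of the singular solutions without swirl}\label{sec:noswirl}

In this section we prove Proposition \ref{prop:noswirl}.

\subsection{The rate of radial stretching}

We estimate $u^r/r$ by a potential of $\zeta=\om^\vth/r$, in the spirit of the regularity theory of \cite{SY,Dan}. The quantity $\zeta$ is transported, and $|\om_0^\vth|\le Cr^\al$ because $\om_0$ vanishes on the axis. Hence
\begin{equation}\label{eq:zeta}
|\zeta(t,r,z)|\le CR(t)^{1-\al}r^{\al-1},
\end{equation}
and the distribution function of $\zeta(t)$ in $\R^3$ is conserved. We claim that
\begin{equation}\label{eq:ur}
\|u^r(t)/r\|_{L^\infty}\le CR(t)^\nu ,
\end{equation}
with $C$ independent of $t$.

Regard $\varphi=u^r/r$ and $\zeta$ as functions on $\R^4\times\R$ that are radial in the first factor. Then $\|\varphi\|_{L^2(\R^5)}\le C\|u_0\|_{L^2}$, and $\Delta_{\R^5}\varphi=\pa_z\zeta$ off the axis. The equation holds in distributions on all of $\R^5$, since the axis has codimension four, $\varphi$ is bounded, and $\zeta=O(1/r)$. On any unit ball $B$, the function $\varphi-\pa_z\Delta^{-1}(\zeta\mathbf 1_B)$ is harmonic. The interior estimate for harmonic functions gives
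\[
\|\varphi\|_{L^\infty}\le C\|u_0\|_{L^2}+C\sup_{x\in\R^5}\int_{|x-x'|\le2}\frac{|\zeta(x')|}{|x-x'|^4}\,dx' .
\]
Let $(r,z)$ and $(s,z')$ be the meridional coordinates of $x$ and $x'$, and let $d$ be the distance between these two pairs. The integral of $|x-x'|^{-4}$ over the angular variable in $S^3$ is at most $Cd^{-1}(d+s)^{-3}$. So it remains to bound
\[
\iint_{d\le2,\ s>0}\frac{s\,|\zeta(s,z')|}{d\,(d+s)}\,ds\,dz' .
\]
By \eqref{eq:zeta}, the region $d\le\ell$ contributes at most
\[
CR^{1-\al}\iint_{d\le\ell}d^{\al-2}\,ds\,dz'\le CR^{1-\al}\ell^\al .
\]
Taking $\ell=2$ proves \eqref{eq:ur} with $\nu=1-\al$.

Now assume that $\al<\frac13$ and $\zeta_0\in L^{m,\infty}(\R^3)$, where $m=\frac2{1-\al}$. On the shell $j\le d\le2j$ we have $d+s\ge c(j+r)$. The corresponding solid of revolution in $\R^3$ has volume at most $Cj^2(j+r)$. So this shell contributes at most
\[
C\,\frac{\big(j^2(j+r)\big)^{1-1/m}}{j\,(j+r)}\le Cj^{1-3/m}=Cj^{-(1-3\al)/2}.
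\]
Summing over dyadic $j\ge\ell$, we bound the whole integral by $C(R^{1-\al}\ell^\al+\ell^{-(1-3\al)/2})$. The choice $\ell=R^{-2}$ proves \eqref{eq:ur} with $\nu=1-3\al$.

Finally, $\pa_t\log\rho=(u^r/r)\circ X_t$. So $\log R$ is locally Lipschitz, and \eqref{eq:ur} gives $|\frac d{dt}R^{-\nu}|\le C$ almost everywhere. By \eqref{eq:BKM} and \eqref{eq:omR}, $R$ is unbounded as $t\to T_*$. Hence $R(t)^{-\nu}\le C(T_*-t)$, which proves (i).

\subsection{Compactness of the vorticity term}

We show that $Ka=\BP(\om_0\times a)$ is compact on the axisymmetric fields in $H$. For smooth swirl-free flows on compact manifolds, this kind of compactness is due to Lichtenfelz, Misio\l ek and Preston \cite{LMP}.

The function $\om_0^\vth$ is continuous and vanishes on the axis and at infinity. So $\om_0$ is a uniform limit of fields $g\,re_\vth$ with axisymmetric $g\in C_c^\infty(\{r>0\})$, and it suffices to treat such fields. For axisymmetric $a\in H$,
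\[
\curl(g\,re_\vth\times a)=(a\cdot\na g)\,re_\vth,\qquad
\BP(g\,re_\vth\times a)=\curl(-\Delta)^{-1}\big[(a\cdot\na g)\,re_\vth\big].
\]
The kernel of $\curl(-\Delta)^{-1}$ is $O(|x|^{-2})$, which is square integrable at infinity. Together with Rellich's theorem, this shows that $\curl(-\Delta)^{-1}$ is compact from $L^2$ functions with support in a fixed compact set to $L^2(\R^3)$. Thus $K$ is compact.

By \eqref{eq:lag}, the field $Ga(t)$ differs from $v_0-K\int_0^ta\,ds$ by a gradient. The map $k\mapsto(F^{-T}k)\circ X_t^{-1}$ sends gradients to gradients and sends $Ga(t)$ to $v(t)\in H$. Therefore
\[
v(t)=\BP\Big[\Big(F^{-T}\Big(v_0-K\int_0^ta\,ds\Big)\Big)\circ X_t^{-1}\Big].
\]
Since $v_0\mapsto\int_0^ta\,ds$ is bounded, this is \eqref{eq:split}. The proof of Proposition \ref{prop:noswirl} is complete. \qed

\begin{thebibliography}{99}

\bibitem{ABC} L. Alp\"oge, T. Buckmaster and M. P. Coiculescu, Finite-time singularity formation for the three-dimensional Euler equations, arXiv:2611.26772.

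\bibitem{BC} J. Bang and A. Cheskidov, Sharp finite-time blow-up for unforced axisymmetric Euler without swirl via multiscale data, arXiv:2611.18151.

\bibitem{BCH} J. Bang, A. Cheskidov and H. Hou, Interior blow-up of smooth axisymmetric Euler flows in a cylinder, arXiv:2612.15260.

\bibitem{BKM} J. T. Beale, T. Kato and A. Majda, Remarks on the breakdown of smooth solutions for the 3-D Euler equations, \emph{Comm. Math. Phys.} 94 (1984), 61--66.

\bibitem{Chen} J. Chen, Asymptotically self-similar blowup for 3D incompressible Euler with $C^{1,1/3-}$ velocity I, II, arXiv:2605.15149 and arXiv:2605.15130.

\bibitem{CH21} J. Chen and T. Y. Hou, Finite time blowup of 2D Boussinesq and 3D Euler equations with $C^{1,\alpha}$ velocity and boundary, \emph{Comm. Math. Phys.} 383 (2021), 1559--1667.

\bibitem{CH22} J. Chen and T. Y. Hou, On stability and instability of $C^{1,\alpha}$ singular solutions to the 3D Euler and 2D Boussinesq equations, arXiv:2206.01296.

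\bibitem{CHs} J. Chen and T. Y. Hou, Stable nearly self-similar blowup of the 2D Boussinesq and 3D Euler equations with smooth data I: Analysis, arXiv:2210.07191.

\bibitem{CF} R. R. Coifman and C. Fefferman, Weighted norm inequalities for maximal functions and singular integrals, \emph{Studia Math.} 51 (1974), 241--250.

\bibitem{Dan} R. Danchin, Axisymmetric incompressible flows with bounded vorticity, \emph{Russian Math. Surveys} 62 (2007), 475--496.

\bibitem{Elg} T. M. Elgindi, Finite-time singularity formation for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\R^3$, \emph{Ann. of Math.} 194 (2021), 647--727.

\bibitem{EGM} T. M. Elgindi, T.-E. Ghoul and N. Masmoudi, On the stability of self-similar blow-up for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\R^3$, \emph{Camb. J. Math.} 9 (2021), 1035--1075.

\bibitem{Swirl} Finite-time blow-up for axisymmetric Euler equations with swirl, preprint, arXiv:2612.10322.

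\bibitem{FV} S. Friedlander and M. M. Vishik, Instability criteria for the flow of an inviscid incompressible fluid, \emph{Phys. Rev. Lett.} 66 (1991), 2204--2206.

\bibitem{LVV} L. Lafleche, A. F. Vasseur and M. Vishik, Instability for axisymmetric blow-up solutions to incompressible Euler equations, \emph{J. Math. Pures Appl.} 155 (2021), 140--154. Numbering refers to arXiv:2009.12603.

\bibitem{LMP} L. Lichtenfelz, G. Misio\l ek and S. C. Preston, Axisymmetric diffeomorphisms and ideal fluids on Riemannian 3-manifolds, arXiv:1911.10302.

\bibitem{LH} A. Lifschitz and E. Hameiri, Local stability conditions in fluid dynamics, \emph{Phys. Fluids A} 3 (1991), 2644--2651.

\bibitem{MB} A. J. Majda and A. L. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{Pre} S. C. Preston, The WKB method for conjugate points in the volumorphism group, arXiv:0710.3870.

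\bibitem{SWZZ} F. Shao, D. Wei, P. Zhang and Z. Zhang, Self-similar blow-up solutions of $d$-dimensional incompressible Euler equations with $C^{1,(1-2/d)-}$ velocity, arXiv:2605.19716.

\bibitem{SY} T. Shirota and T. Yanagisawa, Note on global existence for axially symmetric solutions of the Euler system, \emph{Proc. Japan Acad. Ser. A} 70 (1994), 299--304.

\bibitem{Shk} S. Shkoller, Incompressible Euler blowup below the $C^{1,\frac13}$ threshold, arXiv:2603.10945.

\bibitem{SL} R. Shvydkoy and Y. Latushkin, Essential spectrum of the linearized 2D Euler equation and Lyapunov--Oseledets exponents, arXiv:math-ph/0306026.

\bibitem{VV} A. F. Vasseur and M. Vishik, Blow-up solutions to 3D Euler are hydrodynamically unstable, \emph{Comm. Math. Phys.} 378 (2020), 557--568.

\bibitem{Vis} M. Vishik, Spectrum of small oscillations of an ideal fluid and Lyapunov exponents, \emph{J. Math. Pures Appl.} 75 (1996), 531--557.

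\bibitem{Zheng} F. Zheng, Finite-time blowup of the Euler equation without forcing (an exposition of a construction by OpenAI), arXiv:2610.02509.

\end{thebibliography}

\end{document}
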